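# Smoothness threshold and attractors in the edge of chaos of a two-dimensional model

Claude

*Autonomous unpublished manuscript*

## Abstract

In linearly stable shear flows the edge of chaos separates perturbations that decay from those that trigger turbulence. A two-dimensional map due to Vollmer, Schneider and Eckhardt has been used to argue that this boundary is smooth when the Lyapunov number $a$ across it exceeds the typical Lyapunov number $\Lambda$ within it. We analyse the map rigorously for weak coupling, keeping its critical points and the feedback between its coordinates. The true threshold is the modulus $a_c$ of the multiplier of a fixed point, which we determine for all parameters. In the standard example $a_c\simeq3.04$, whereas $\Lambda\simeq1.59$. Above $a_c$ the edge is a $C^1$ curve. Below it the edge has a cusp, and it is fractal once $\ln a$ is less than the topological entropy. When the critical orbit can be made to land on the fixed point, the same threshold marks a more drastic change. For every sufficiently weak coupling there are then nearby parameters where the edge contains any prescribed number of attractors, and others where a basin boundary has Hausdorff dimension arbitrarily close to two. This happens even when the boundary obtained by neglecting the feedback has finite length.

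## 1. Introduction

In pipe flow and plane Couette flow a perturbation of the laminar profile must be sufficiently strong to cause turbulence. The threshold states form the edge of chaos (Skufca *et al* 2006), and the motion within this set can itself be chaotic (Schneider *et al* 2007). Its geometry determines how well the fate of a perturbation can be predicted. The onset of fractality in the edge has recently been followed in simulations of Taylor–Couette flow (Wang *et al* 2026).

Vollmer *et al* (2009) modelled this situation by coupling a bistable map to a unimodal one. From a scaling estimate they concluded that the edge is smooth for $a>\Lambda$ and rough for $a<\Lambda$, although they noticed kinks beyond the predicted crossover. Criteria of this type go back to Grebogi *et al* (1983). Bódai and Lucarini (2020) extended them to higher dimensions and proposed a dimension formula, which for the present model gives $2-\ln a/\ln\Lambda$.

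It has long been understood that atypical orbits matter as well. They enter the theory of normal hyperbolicity (Fenichel 1971, Hirsch *et al* 1977) and of generalised synchronisation (Hunt *et al* 1997). They can also make a boundary fractal although it is differentiable almost everywhere (Hunt *et al* 1999, Rosa and Ott 1999). Exact dimensions are known for invariant graphs over expanding maps (Kaplan *et al* 1984, Bedford 1989, Ren and Shen 2021), and recently for generic repellers on surfaces (Li *et al* 2026). These dimension results require uniform expansion, and hence exclude an edge that contains critical points.

Here we treat the model with both its critical points and its two-way coupling, and prove three results.

1. The edge changes from cusped to continuously differentiable at an explicit value $a_c$ (theorem 1).
2. It is fractal whenever $\ln a$ is below the topological entropy of the unimodal map (theorem 2).
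3. For $a<a_c$, arbitrarily weak feedback can create attractors inside the edge and raise the dimension of a basin boundary arbitrarily close to two (theorem 3).

The third effect has no counterpart in the theories just mentioned. It shows that the dimension of the boundary is not controlled by the uncoupled maps, however small the coupling.

The argument proceeds in three stages. Section 2 introduces the map and its limit of vanishing coupling. Section 3 locates the transition between smooth and rough boundaries. Section 4 constructs the attractors and the boundaries of large dimension. Section 5 compares the results with the earlier criterion and lists what remains open.

## 2. The two-dimensional map

### 2.1. Dynamics near the edge

The model is
$$x'=f\big(x-\epsilon(y-1)\big),\qquad y'=\frac{2}{1+\gamma(2+x)(y-1)^2},$$
with $a>1$, $\gamma>0$ and $\epsilon>0$. Here $f(x)=ax(1-x)$, except that $f=-2$ to the left of the negative solution of $ax(1-x)=-2$. The laminar state is the fixed point $(-2,2)$.

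We put $x=\epsilon\xi$, $y=1+z$ and $b=2\gamma$. For bounded $\xi$ and small $\epsilon$ the map becomes
$$F(\xi,z)=\Big(a(\xi-z)\,[1-\epsilon(\xi-z)],\;G_{b(1+\epsilon\xi/2)}(z)\Big),\qquad G_b(z)=\frac{1-bz^2}{1+bz^2}. \tag{1}$$
This expression is analytic in all variables and parameters, including at $\epsilon=0$. We write $G=G_b$.

Fix $R>(a+1)/(a-1)$ and consider the strip $\mathcal S=[-R,R]\times[-1,1]$. The coordinate $z$ never leaves $[-1,1]$, and for small $\epsilon$ points with $\xi=\pm R$ are mapped outwards. The strip therefore splits into three sets:

- the relatively open set $\mathcal L$ of points that first leave towards $\xi<-R$;
- the relatively open set $\mathcal T$ of points that first leave towards $\xi>R$;
- the compact set $\mathcal E$ of points that never leave, which is the *edge of chaos*.

Orbits from $\mathcal L$ become laminar, because $a(x+\epsilon)<x-\epsilon$ for $x<-\epsilon R$. For $a<4$ and small $\epsilon$, orbits from $\mathcal T$ are trapped in the turbulent region $\epsilon R<x\le a/4$. The definitions remain meaningful beyond the crisis near $a=4$, where turbulence is transient. Boundaries are taken relative to $\mathcal S$.

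Leaving the strip takes finitely many steps. Hence *a compact subset of $\mathcal L$ or $\mathcal T$ stays in that set under small changes of the parameters.* We refer to this as persistence.

### 2.2. Dynamics in $z$

The map $G$ has a unique fixed point $z_*\in(0,1)$. It is determined by
$$b\,z_*^2(1+z_*)=1-z_*,$$
and it decreases with $b$. Its multiplier is $G'(z_*)=-a_c$, where
$$a_c=\frac1{z_*}-z_* . \tag{2}$$
No orbit is more unstable than this fixed point.

**Lemma 1.** *For every $b>0$ there is a constant $K_0$ such that $|(G^n)'(z)|\le K_0a_c^n$ for all $n$ and all $z\in[-1,1]$.*

*Proof.* We measure lengths with a weight, as is customary in ergodic optimisation (Jenkinson 2019). Set
$$c=\frac{1-2z_*}{z_*(2+z_*)}>-1,\qquad \Phi(z)=|G'(z)|\,\frac{1+cz^2}{1+cG(z)^2}.$$
The weights telescope along an orbit, so it suffices to show that $\Phi\le\Phi(z_*)=a_c$. The choice of $c$ gives
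$$(\ln\Phi)'(z_*)=\frac{2z_*-1}{z_*}+\frac{2cz_*}{1+cz_*^2}(1+a_c)=0 .$$
In terms of $s=bz^2\in[0,b]$ we have $\Phi=4\sqrt{s/b}\,(b+cs)/N(s)$, where $N(s)=(1+s)^2+c(1-s)^2>0$. Thus $d\Phi/ds$ has the sign of
$$\Pi(s)=b(1+c)+[3c(1+c)-2b(1-c)]s+[2c(1-c)-3b(1+c)]s^2-c(1+c)s^3 .$$

If $c\ge0$, then $z_*\le1/2$ and $b\ge4/3$. The coefficients of $\Pi$ change sign exactly once, so $\Pi$ has one positive root, and it is simple. If $c<0$, the leading coefficient is positive, $\Pi(0)>0$ and $\Pi(b/|c|)=-2bN(b/|c|)<0$. There is then exactly one root in $(0,b/|c|)$, again simple, and this interval contains $(0,b]$.

In both cases the root is $bz_*^2$, and $\Phi$ attains its maximum there. ∎

### 2.3. The limit of vanishing coupling

At $\epsilon=0$ the map (1) is the skew product $(\xi,z)\mapsto(a(\xi-z),G(z))$. The continuous function
$$W(z)=\sum_{n\ge0}a^{-n}G^n(z)\qquad\text{satisfies}\qquad W(G(z))=a\,(W(z)-z). \tag{3}$$
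Each iteration multiplies $\xi-W(z)$ by $a$, so $\mathcal E$ is the graph of $W$. By persistence, $\mathcal E$ lies close to this graph for small $\epsilon$.

A divergent bound on the slope does not prove roughness, since the terms of the series might cancel. The next lemma excludes such cancellations for all parameter values. It uses the inverse branches
$$\psi_\pm(w)=\pm\sqrt{\frac{1-w}{b(1+w)}} .$$
With $\Omega=\mathbb C\setminus\mathbb R$, they are holomorphic on $\Omega\cup(-1,1)$ and map $\Omega$ into itself.

For $b>1$ we have $G(1)<0$, so $\psi_+$ maps the simply connected domain $\Omega\cup(G(1),1)$ into itself. Since $a_c>1$ in this case, the Schwarz lemma gives
$$\psi_+^k\to z_*\quad\text{locally uniformly on }\Omega\cup(G(1),1)\qquad(b>1). \tag{4}$$

**Lemma 2.** *Let $G^n(q)=q$ and $|(G^n)'(q)|>a^n$. Suppose that $q=z_*$, or that $0$ has a backward orbit converging to the cycle of $q$. Then $W$ is not Lipschitz in any neighbourhood of $q$.*

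*Proof.* Let $w_{-j}$ and $q_{-j}$ be the successive preimages of $w$ and $q$ under the branches that follow the cycle. For a small interval $U\ni q$, the map $w\mapsto w_{-n}$ sends $\Omega\cup U$ into itself. By the Schwarz lemma, $w_{-nk}\to q$ locally uniformly there, at the rate $|(G^n)'(q)|^{-k}$. Iterating (3) gives, for $w\in U$,
$$W(w)-W(q)=-\sum_{j=1}^{nk}a^j(w_{-j}-q_{-j})+a^{nk}\,[W(w_{-nk})-W(q)]. \tag{5}$$
Assume that $W$ is Lipschitz near $q$. Then the last term tends to zero, and the series extends $W|_U$ holomorphically to $\Omega\cup U$.

Call $W$ *extendable at $w$* if its restriction to some interval $V\ni w$ extends holomorphically to $\Omega\cup V$. If $W$ is extendable at $\psi_\pm(w)$, then
$$W=a\,(W\circ\psi_\pm-\psi_\pm) \tag{6}$$
shows that it is extendable at $w$. This extension stays bounded as its argument tends to $\pm i\infty$, because $\psi_\pm$ then tends to one of the points $\pm i/\sqrt b$, which lie in $\Omega$.

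Take a backward orbit of $0$ that converges to the cycle, and truncate it so that it contains $0$ only once. It lies in $(-1,1)$. Following it forwards from $U$, we obtain an extension at $0$ which is bounded at $\pm i\infty$. But $G$ is even, so (3) gives $W(w)-W(-w)=2w$ near $0$, and hence throughout $\Omega$. This is a contradiction.

By (4), this also covers $q=z_*$ when $b>1$. Finally let $q=z_*$ and $b\le1$. Then $G$ is a decreasing map of $[0,1]$ into itself, and $z_*$ is repelling, so every point of $[0,z_*)$ converges to a 2-cycle. The rational map $G^2$ has five fixed points counted with multiplicity, and three of them come from $G$. The 2-cycle is therefore unique and its multiplier differs from $1$. As it attracts an interval, its multiplier lies in $[0,1)$.

The series (3) thus converges in a complex neighbourhood of each point of $[0,z_*)$. By the identity theorem, the extension at $z_*$ is also an extension at $0$. It satisfies (6) with $\psi_+$, and the same contradiction follows. ∎

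## 3. Transition between smooth and rough boundaries

**Theorem 1.** *Fix $a>1$ and $b>0$, and let $a_c$ be given by (2). The following holds for all parameters sufficiently close to $(a,b,0)$.*

*(i) If $a>a_c$, then $\mathcal E$ is the graph of a $C^1$ function of $z$.*

*(ii) If $a<a_c$, then $\mathcal E$ has a cusp at a fixed point $P$, in the following sense. There is $\theta>1$ such that, for every small $d>0$, the edge contains two points at a distance of order $d$ from $P$ and $O(d^\theta)$ from each other. Every connected subset of $\mathcal E$ containing both has a diameter at least of order $d$. In particular, near $P$ the edge is neither a $C^1$ curve nor a Lipschitz graph over any line.*

### 3.1. Smooth boundaries

Part (i) follows from lemma 1 by the usual cone argument. Choose $n$ with $\max|(G^n)'|<a^n/2$. The difference of two points of $\mathcal S$ is transformed under $F^n$ by the average $(m_{ij})$ of $DF^n$ over the segment joining them. As the parameters approach $(a,b,0)$, we have $m_{11}\to a^n$ and $m_{21}\to0$ uniformly, while $m_{12}$ stays bounded and $|m_{22}|\le a^n/2$.

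Fix a large $K$, and then a small neighbourhood of the parameters. The cone $|\Delta\xi|\ge K|\Delta z|$ is mapped into itself, and within it $|\Delta\xi|$ grows by a fixed factor larger than one. Hence the difference of two distinct points of $\mathcal E$ never lies in the cone. Every segment $z=\mathrm{const}$ joins $\mathcal L$ to $\mathcal T$ and so meets $\mathcal E$. The edge is therefore a $K$-Lipschitz graph.

The slope $s=\Delta\xi/\Delta z$ of a chord of this graph is related to the slope $s'$ of its image by
$$s=\varphi(s')=\frac{m_{22}s'-m_{12}}{m_{11}-m_{21}s'} .$$
If the two image points coincide, this holds for every $s'\in[-K,K]$. The map $\varphi$ sends $[-K,K]$ into itself with Lipschitz constant at most $3/4$.

Thus $s$ is the uniform limit of $\varphi_0\circ\dots\circ\varphi_k(0)$, where $\varphi_j$ belongs to the $j$th image of the pair of points. Each of these compositions is continuous in the pair, also where the points coincide. The difference quotient extends continuously to the diagonal, which proves (i).

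### 3.2. Cusps

Let $a<a_c$. The fixed point $(W(z_*),z_*)$ continues to a repelling node $P$ with multipliers $\lambda\simeq a$ and $\mu\simeq-a_c$.

Since $1<\lambda<|\mu|$, the only possible resonances are $\mu=\lambda^j$, and these are excluded by $\mu<0$. Poincaré's linearisation theorem (Arnold 1988) provides coordinates near $P$, analytic in the point and in the parameters, in which
$$F(u,v)=(\lambda u,\mu v). \tag{7}$$
We normalise them so that at $\epsilon=0$
$$u=\xi-W_*(z),\qquad v=\kappa(z),\qquad W_*(z)=W(z_*)-\sum_{j\ge1}a^j\big(\psi_+^j(z)-z_*\big). \tag{8}$$
Here $\kappa$ linearises $G$ at $z_*$, with $\kappa'(z_*)=1$.

At $\epsilon=0$ the positive $u$-axis lies in $\mathcal T$ and the negative one in $\mathcal L$. Apply persistence to the segments $\delta/(2a)\le|u|\le\delta$, $v=0$, and then iterate backwards with (7). This shows that the same holds for nearby parameters and all $0<|u|\le\delta$.

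By lemma 2, $W$ differs from the analytic function $W_*$ at points arbitrarily close to $z_*$. Hence at $\epsilon=0$ some point $(0,v_1)$ with $v_1\ne0$ is not in $\mathcal E$. Say it lies in $\mathcal L$; the other case is the same with $u<0$. By persistence, a segment $[0,u_1]\times\{v_1\}$ lies in $\mathcal L$ for all nearby parameters.

Given a small $d>0$, choose $k$ with $u_1\lambda^{-k-2}<d\le u_1\lambda^{-k-1}$. The points $(d,\mu^{-k}v_1)$ and $(d,\mu^{-k-1}v_1)$ lie in $\mathcal L$, on opposite sides of $(d,0)\in\mathcal T$. So $\mathcal E$ contains points $(d,v_\pm)$ with $v_-<0<v_+$ and
$$|v_\pm|=O(d^\theta),\qquad\theta=\ln|\mu|/\ln\lambda>1 .$$
A connected subset of $\mathcal E$ containing both must either leave a fixed neighbourhood of $P$ or cross the $u$-axis. It can cross that axis only at $P$. This proves (ii). ∎

### 3.3. Fractal boundaries

**Theorem 2.** *Let $G$ have an ergodic measure with entropy $h>\ln a$ and Lyapunov exponent $\chi$. As the parameters tend to $(a,b,0)$, the lower box dimension satisfies*
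$$\liminf\ \underline{\dim}_B\,\partial\mathcal L\ \ge\ 1+\frac{h-\ln a}{\chi},$$
*and the same holds for $\partial\mathcal T$. In particular, both boundaries are fractal for all small $\epsilon$ if $\ln a<h_{\rm top}(G)$.*

*Proof.* The counting follows Bedford (1989), and lemma 2 supplies the non-degeneracy it needs. Ruelle's inequality gives $\chi\ge h$. Fix $\eta>0$ with $h>\ln a+2\eta$.

We use Katok's horseshoe theorem for interval maps with Hölder derivative and finitely many critical points (Chung *et al* 2019, lemma 2.2). It provides a closed interval $I$, an integer $n$, and $N\ge e^{n(h-\eta)}$ disjoint subintervals which $G^n$ maps diffeomorphically onto $I$, with
$$e^{n(\chi-\eta)}\le|(G^n)'|\le e^{n(\chi+\eta)} .$$
By starting with a smaller $\eta$, passing to an iterate and discarding the two outermost subintervals, we may assume that they all lie in the interior of $I$.

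Each subinterval contains a fixed point $q$ of $G^n$ with $|(G^n)'(q)|>a^n$. Since $G^n$ is not monotone on $I$, some point of $I$ is a preimage of $0$. Its backward images under one branch converge to $q$. By lemma 2, $W$ is not Lipschitz on $I$.

At $\epsilon=0$, the map $F^n$ has $N$ inverse branches $\Psi_i$ which send $Z=[-R,R]\times I$ to disjoint subsets of its interior, with intermediate points inside $\mathcal S$. Their derivatives are triangular. The first diagonal entry is $a^{-n}$, and the second has modulus between $e^{-n(\chi+\eta)}$ and $e^{-n(\chi-\eta)}<(ae^\eta)^{-n}$.

For large $K$, and then for all nearby parameters, the branches therefore have two properties.

- They preserve the cone $|\Delta\xi|\ge K|\Delta z|$ of differences, and within it they multiply $|\Delta\xi|$ by at least $(ae^\eta)^{-n}$.
- In the norm $\max(|\Delta\xi|,K|\Delta z|)$, they multiply every distance by at least $e^{-n(\chi+2\eta)}$.

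Choose $z_1,z_2\in I$ with $|W(z_1)-W(z_2)|>K|z_1-z_2|$. The compact set $\partial\mathcal L\cap Z$ separates the two sides $\xi=\pm R$ of the rectangle $Z$. It therefore contains a continuum $\Gamma$ joining the other two sides. As $\Gamma$ is close to the graph of $W$, its points at $z_1$ and $z_2$ have their difference in the cone.

The $N^k$ images of $\Gamma$ under compositions of $k$ branches lie in $\partial\mathcal L$. They are separated by at least $\delta_k=\mathrm{const}\cdot e^{-nk(\chi+2\eta)}$. Each is connected and has diameter at least $\mathrm{const}\cdot(ae^\eta)^{-nk}$. Hence $\partial\mathcal L$ contains at least $\mathrm{const}\cdot N^k(ae^\eta)^{-nk}/\delta_k$ points that are $\delta_k$-separated, and
$$\underline{\dim}_B\,\partial\mathcal L\ge1+\frac{h-\ln a-2\eta}{\chi+2\eta}.$$
Let $\eta\to0$. The proof for $\partial\mathcal T$ is identical, and the last assertion follows from the variational principle. ∎

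For $\epsilon=0$ this threshold is sharp. The variation of $G^n$ is at most twice its number of monotone pieces, which grows at the exponential rate $h_{\rm top}$ (Misiurewicz and Szlenk 1980). By (3), the graph of $W$ has finite length when $\ln a>h_{\rm top}$, and in particular when $a>2$. We now show that this conclusion does not survive the feedback.

## 4. Attractors in the edge of chaos

Let $\mathcal M\subset(1,\infty)$ be the set of parameters $b$ for which $G_b^m(0)=z_*(b)$ for some $m$.

**Theorem 3.** *Let $b_0\in\overline{\mathcal M}$ and $1<a_0<a_c(b_0)$. Fix a neighbourhood $\mathcal U$ of $(a_0,b_0)$, an integer $N\ge1$ and $\eta>0$. For every sufficiently small $\epsilon>0$, the set $\mathcal U$ contains*

*(i) a non-empty open set of parameters for which $\mathcal E$ contains at least $N$ attracting periodic orbits, and hence has interior points;*

*(ii) a non-empty open set of parameters for which $\partial\mathcal L$ or $\partial\mathcal T$ has Hausdorff dimension larger than $2-\eta$.*

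The range of $a_0$ is optimal, since theorem 1(i) excludes both phenomena for $a_0>a_c(b_0)$.

The proof follows an orbit that leaves $P$, passes through the critical line and returns to $P$. At $\epsilon=0$ the critical line collapses all tangent vectors onto the weakly unstable direction. The feedback tilts this image direction by an angle of order $\epsilon$. During $n$ steps near $P$ the tilt is amplified by $|\mu/\lambda|^n$, and it can then cancel the expansion across the edge.

### 4.1. The admissible parameters

The closure $\overline{\mathcal M}$ contains every $b_0$ with one-band chaos that is a limit of periodic windows. More precisely, let $G_{b_0}$ be topologically mixing on $[G_{b_0}(1),1]$, and let $b_0$ be a limit of parameters for which $0$ is periodic.

Suppose that an open interval around $b_0$ avoids $\mathcal M$, and choose in it a parameter at which $G^j(0)=0$. At $b_0$, mixing implies that $G^j(0)\neq0$ and that a preimage of $z_*$ lies strictly between $0$ and $G^j(0)$. Within the interval, this preimage and its iterates never meet the critical orbit. It therefore continues over the whole interval and remains strictly between these two points, which is a contradiction.

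Call $b\in\mathcal M$ *transversal* if $G_b^m(0)-z_*(b)$ has a simple zero there.

**Lemma 3.** *Transversal parameters are dense in $\mathcal M$.*

*Proof.* Let $b_1\in\mathcal M$ and put $\omega(b)=\kappa(G_b^m(0))$. The function $G_b^m(0)-z_*(b)$ is analytic for $b>0$ and does not vanish at $b=1$. So $\omega$ has a zero of finite order $j$ at $b_1$.

The critical orbit reaches $z_*$ through $-z_*$, whence $-z_*\ge G(1)$. If equality holds, $b_1$ is transversal, because $G_b(1)+z_*(b)$ has negative derivative.

Otherwise (4) provides a point $\zeta(b)=\psi_+^k(-z_*)\ne z_*$ in the domain of $\kappa$. For large $n$ of suitable parity, the intermediate value theorem gives a solution $b_n>b_1$ of
$$(-a_c(b))^n\,\omega(b)=\kappa(\zeta(b)),$$
and $b_n-b_1$ is exponentially small in $n$. The ratio of the two sides has logarithmic derivative $j/(b_n-b_1)+O(n)\ne0$ there. Thus $G_b^{m+n}(0)$ crosses $\zeta(b)$ transversally. Since $G^{k+1}$ is a local diffeomorphism taking $\zeta$ to $z_*$, the parameter $b_n$ is transversal. ∎

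### 4.2. The excursion through the critical line

Fix a transversal $b_*$ so close to $b_0$ that $(a_0,b_*)$ is an interior point of $\mathcal U$ and $a_0<a_c(b_*)$. Put $z_k=G^k(0)$ and $z_{-k}=\psi_+^k(0)$ for $k\ge0$. This orbit tends to $z_*$ in both directions and visits $0$ only once.

The series
$$\Sigma_-(a)=\sum_{k\ge0}\frac{a^k}{(G^k)'(z_{-k})},\qquad \Sigma_+(a)=\sum_{k\ge1}\frac{a^k\,\partial_bG(z_k)}{(G^k)'(z_1)}$$
converge for $|a|<a_c$. Their leading terms are $1$ and $a/(2b_*)$, so their zeros are isolated. We restrict $a$ to a short interval $[a_1,a_2]$ near $a_0$ on which neither vanishes. All estimates below are uniform on this interval.

Choose $l$ so large that $H=(W(z_{-l}),z_{-l})$ lies in the chart (7). Its coordinates are $(u_H,v_H)$, with $v_H\ne0$. Let $T=(T^u,T^v)$ be the map $F^{l+m}$ near $H$, written in this chart.

At $\epsilon=0$ it has the form $(Au+h_1(v),h_2(v))$ with $A=a^{l+m}>0$. At $b=b_*$ we have $T(H)=(0,0)$, and $h_2$ has a non-degenerate critical point at $v_H$. Transversality means that $\partial_bh_2(v_H)\ne0$.

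**Lemma 4.** *At $(a,b_*,0)$, both $B=\partial_vT^u(H)$ and $C=\partial_\epsilon\partial_uT^v(H)$ are non-zero.*

*Proof.* By (4), the function $W_*$ in (8) extends to $(G(1),1)$, and its graph is invariant along the backward orbit. So $DF^l$ maps $\partial_v$ to a non-zero multiple of $(W_*'(0),1)=(1-\Sigma_-,1)$. The next iteration maps this vector to $(-a\Sigma_-,0)$, and later ones multiply it by $a$. Hence $B\ne0$.

To find $C$, follow the vector $\partial_u$ to first order in $\epsilon$. After $l+j$ steps it equals $(a^{l+j}+O(\epsilon),\ \epsilon\zeta_j+O(\epsilon^2))$. Since $\partial_zG$ and $\partial_bG$ vanish at $z=0$, we have $\zeta_1=0$. By (1),
$$\zeta_{j+1}=G'(z_j)\zeta_j+\tfrac12b_*a^{l+j}\,\partial_bG(z_j),$$
and therefore
$$\zeta_j=\tfrac12b_*a^l\,(G^{j-1})'(z_1)\sum_{k=1}^{j-1}\frac{a^k\,\partial_bG(z_k)}{(G^k)'(z_1)} .$$
For every $j\ge m$ we have $T^v=\mu^{m-j}\,v\circ F^{l+j}$ near $H$. Thus
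$$C=\mu^{m-j}\big[\zeta_j+a^{l+j}\,\partial_\epsilon\partial_\xi v(P)\big].$$
Letting $j\to\infty$ gives $C=\tfrac12b_*a^l(G^{m-1})'(z_1)\,\Sigma_+(a)\ne0$. ∎

Now use $w=T^u$ in place of $u$, and apply the Morse lemma with parameters in the variable $v$. This gives analytic coordinates $(w,r)=\Theta(u,v)$ near $H$ in which
$$T=\big(w,\ \phi_0+\epsilon w\phi_1(w)+\varsigma r^2\big),\qquad\varsigma=\pm1 .$$
The factor $\epsilon$ appears because $T^v$ is independent of $w$ at $\epsilon=0$. At $(a,b_*,0)$ we have $\Theta(H)=(0,0)$ and
$$\phi_0=0,\quad\partial_b\phi_0\ne0,\quad\phi_1(0)=C/A,\quad D\Theta(H)=\begin{pmatrix}A&B\\0&D\end{pmatrix},\quad D\neq0 .$$

### 4.3. The return map

Put $\sigma=\mu^n\phi_0$ and $\rho=\epsilon(\mu/\lambda)^n$. By (7), the map $T_n=F^n\circ T$ is
$$T_n(w,r)=\Theta\big(\lambda^nw,\ \sigma+\rho\lambda^nw\,\phi_1(w)+\varsigma\mu^nr^2\big), \tag{9}$$
provided the argument of $\Theta$ is close to $H$. The intermediate iterates remain in $\mathcal S$ and keep away from $H$, so $T_n$ is a first return map.

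Define
$$J=-\frac{AD}{B},\qquad\beta_n=-\frac{\varsigma}{BJ^2\lambda^{2n}\mu^n},\qquad\alpha_n=J\lambda^n\beta_n .$$
Then $\beta_n/\alpha_n=O(\lambda^{-n})$ and $\alpha_n^2/|\beta_n|=1/(|B||\mu|^n)$.

**Lemma 5.** *Fix $M\in\mathbb R$. For large $n$ of suitable parity there are $b_n(a)\to b_*$, $\epsilon_n(a)\to0$ with $\epsilon_n>0$, and $w_0\to0$ with the following property. In the coordinates $r=\alpha_nX$, $w=w_0+\beta_nY$, the maps $T_n$ converge in $C^1$ on compact sets to*
$$Q_M(X,Y)=(Y,\ M-X^2).$$
*Moreover, for any $n_0$, every sufficiently small $\epsilon>0$ equals $\epsilon_n(a)$ for some $n\ge n_0$ and $a\in[a_1,a_2]$.*

The limit belongs to the Mira family. That family also arises, by a similar rescaling, near degenerate homoclinic tangencies of three-dimensional diffeomorphisms (Tatjer 2001, Gonchenko *et al* 2007, 2014).

*Proof.* We first use $(\sigma,\rho)$ as parameters. The map $(b,\epsilon)\mapsto(\phi_0,\epsilon)$ is a local diffeomorphism. In the equations
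$$\phi_0=\sigma\mu^{-n},\qquad\epsilon=\rho(\lambda/\mu)^n$$
the right-hand sides are exponentially small, together with their derivatives. For bounded $(\sigma,\rho)$ they therefore determine $(b,\epsilon)$, and $(b-b_*,\epsilon)$ is exponentially small in $C^1$.

Next we impose three conditions on $t=\lambda^nw_0$, $\sigma$ and $\rho$:
$$T_n(w_0,0)=(w_0+\beta_nM,\ 0),\qquad\partial_wT_n^w(w_0,0)=0, \tag{10}$$
where $T_n^w$ is the first component. Divide the last equation by $\lambda^n$, and write $\tilde v=\sigma+\rho t\phi_1(0)$. As $n\to\infty$, the system converges in $C^1$ to
$$\Theta(t,\tilde v)=0,\qquad\big(\partial_u\Theta^w+\rho\,\phi_1(0)\,\partial_v\Theta^w\big)(t,\tilde v)=0 .$$
This has the solution $(t,\tilde v)=(u_H,v_H)$, $\rho=\rho_*=-A^2/(BC)$. Its Jacobian with respect to $(t,\tilde v,\rho)$ is $BCD$, which is non-zero by lemma 4. Hence (10) has a nearby solution for large $n$, depending continuously on $a$.

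The multipliers differ from their limits by exponentially small amounts, so
$$\epsilon_n(a)=\big(\rho_*(a)+o(1)\big)\,\big(-a/a_c(b_*)\big)^n .$$
This is positive for one parity of $n$. Since $\epsilon_{n+2}(a_2)/\epsilon_n(a_1)\to\infty$, the ranges of successive functions $\epsilon_n$ overlap. This proves the last assertion.

Finally, regard (9) as a function of
$$\Delta_1=\lambda^n(w-w_0)=\alpha_nY/J,\qquad\Delta_2=\varsigma\mu^nr^2=-\beta_nX^2/B .$$
On a fixed neighbourhood of $\Delta=0$, this function converges in $C^2$ to the local diffeomorphism $\Theta(u_H+\Delta_1,\ v_H-A\Delta_1/B+\Delta_2)$. With (10), the image $(w',r')$ satisfies
$$\big(w'-w_0-\beta_nM,\ r'\big)=\big(B_n\Delta_2,\ J_n\Delta_1+D_n\Delta_2\big)+O(|\Delta|^2), \tag{11}$$
where $(B_n,J_n,D_n)\to(B,J,D)$ and the remainder has gradient $O(|\Delta|)$.

Divide the two components by $\beta_n$ and $\alpha_n$, respectively. Since $\alpha_n^2/\beta_n\to0$ and $\beta_n/\alpha_n\to0$, we obtain $Y'=M-X^2+o(1)$ and $X'=Y+o(1)$ in $C^1$ on compact sets. ∎

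### 4.4. Coexisting attractors

The second iterate of $Q_M$ is a product of two copies of $f_M(X)=M-X^2$. Choose $M$ such that $f_M$ has a superstable cycle of period $2N$. Then $Q_M^{4N}$ has $4N^2$ superstable fixed points, which form at least $N$ distinct cycles of $Q_M$.

These cycles persist for $T_n$ when $n$ is large, and under small further changes of $(a,b)$. They give distinct attracting periodic orbits of $F$. Points near them never leave $\mathcal S$, and so belong to $\mathcal E$. Together with the last assertion of lemma 5, this proves theorem 3(i).

### 4.5. Boundaries of large dimension

For part (ii) we construct a large Cantor set for $T_n$ and show that escaping points accumulate on it. The second step requires control of $T_n$ far outside the compact sets of lemma 5.

**Lemma 6.** *Let $2<M<3$. After shortening $[a_1,a_2]$, the square $[-300,0]^2$ of the $(X,Y)$-plane contains a point of $\mathcal L\cup\mathcal T$ for all large $n$ of the chosen parity.*

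*Proof.* For a small $\delta>0$, let $\mathcal D_n$ be the region where $X\le-1$, $Y\le0$ and
$$|\alpha_nX|\le\delta,\qquad|\beta_n|(M-Y)\le\delta,\qquad\alpha_n^2X^2\le\delta\,|\beta_n|(M-Y). \tag{12}$$
Take $(X',Y')\in\mathcal D_n$. The left-hand side of (11) is then $(\omega,r')=(\beta_n(Y'-M),\alpha_nX')$, and (12) says that $|\omega|,|r'|\le\delta$ and $r'^2\le\delta|\omega|$.

Inverting (11) for large $n$ gives
$$\Delta_2=(1+O(\delta))\,\frac{\omega}{B},\qquad\Delta_1=\frac{r'-D\omega/B}{J}+O(\delta)\,(|r'|+|\omega|).$$
Note that $D\beta_n/(B\alpha_n)=-1/(A\lambda^n)$. Hence $(X',Y')$ has a preimage with $X<0$ and
$$X^2=(1+O(\delta))(M-Y'),\qquad-Y=(1+O(\delta))\Big(|X'|+\frac{M-Y'}{A\lambda^n}\Big). \tag{13}$$
The two terms in the last bracket have the same sign because $A>0$. Fix $\delta$ so that the factors $1+O(\delta)$ lie in $[1/2,2]$.

The preimage again belongs to $\mathcal D_n$. Indeed, (13) gives $X\le-1$ and $Y<0$. The first two conditions in (12) hold because $r=O(|\mu|^{-n/2})$ and $w-w_0=O(\lambda^{-n})$. The third follows from
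$$X^2\le4A\lambda^n|Y|\le\delta|B||\mu|^n|Y| ,$$
which is valid for large $n$ since $\lambda<|\mu|$.

For large $n$, (13) also gives $|X|\le\sqrt{2(M-Y')}$ and $|Y|\le2|X'|+(M-Y')/4$. Using $8\sqrt{2s}\le s/4+128$, we obtain
$$8|X|+|Y|\le\tfrac12\,(8|X'|+|Y'|)+130 .$$
Every point of $\mathcal D_n$ thus has a backward orbit that enters $[-300,0]^2$.

The signs of $\alpha_n$ and $\beta_n$ are fixed by the parity of $n$. In the coordinates $(w,r)$, all $\mathcal D_n$ with large $n$ therefore contain one fixed open rectangle. It is given by $\delta/2<|w|<3\delta/4$ and $\delta/4<|r|<\delta/2$, with suitable signs.

At $(a,b_*,0)$ the edge is a graph, so this rectangle contains a point of $\mathcal L\cup\mathcal T$. By persistence, that point also escapes for nearby $a$ and large $n$. Its backward orbit supplies the required point. ∎

To construct the Cantor set, start from $M=2$. The substitution $X=-2\cos\vartheta$ turns $f_2$ into angle doubling, and $I=[-1,1]$ corresponds to $\vartheta\in[\pi/3,2\pi/3]$.

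For $k\ge5$, at least $2^{k-2}$ inverse branches of $f_2^k$ map $I$ to disjoint subintervals of its interior. Their derivatives have modulus between $2^{-k}\sqrt3/2$ and $2^{-k}\,2/\sqrt3$. Taking products, we get $4^{k-2}$ inverse branches of $Q_2^{2k}$ which map $I^2$ to disjoint subsets of its interior.

Choose $M\in(2,3)$ close enough to $2$, and then $n$ large. The branches persist for $T_n^{2k}$ and multiply all distances by factors between $2^{-k-1}$ and $2^{-k+1}$. Their limit set $\mathcal C$ lies in $\mathcal E$. The standard lower bound for separated contractions (Falconer 2003, proposition 9.7) gives
$$\dim_H\mathcal C\ \ge\ \frac{\ln4^{k-2}}{\ln2^{k+1}}=\frac{2k-4}{k+1},$$
which exceeds $2-\eta$ for large $k$.

It remains to find escaping points near $\mathcal C$. Let $\varphi_\pm(X)=\pm\sqrt{M-X}$. The iterates of $\varphi_-$ contract $[-300,0]$ towards $X_-=-(1+\sqrt{1+4M})/2$. For $2<M<3$ we have $0<M-|X_-|<1$, and hence
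$$\varphi_+^2(X_-)=\sqrt{M-|X_-|}\in(0,1).$$
So for some $j$ the branch $\varphi_+^2\circ\varphi_-^j$ maps $[-300,0]$ diffeomorphically into the interior of $I$.

The corresponding product branch persists for $T_n$. By lemma 6, the square $I^2$ then contains a point of $\mathcal L$ or of $\mathcal T$. The images of this point under the contractions belong to the same set, and they accumulate at every point of $\mathcal C$. Therefore $\mathcal C\subset\partial\mathcal L$ or $\mathcal C\subset\partial\mathcal T$.

The construction involves finitely many inverse branches and one escaping orbit, so it persists under small changes of $(a,b)$. With the last assertion of lemma 5, this completes the proof of theorem 3. ∎

## 5. Discussion

### 5.1. Geometry of the boundary

The main example of Vollmer *et al* (2009) is $\gamma=3$, that is $b=6$, for which they placed the transition at $a\simeq1.59$. The theorems can be evaluated for this case by elementary arithmetic.

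**The threshold.** The fixed point satisfies $0.2996<z_*<0.2997$, so $3.03<a_c<3.04$.

**The entropy.** Put $d_1=\psi_-(0)\simeq-0.41$ and $d_2=\psi_-(d_1)\simeq-0.63$, and note that $d_2>G(1)=-5/7$. The image of $[0,1]$ covers the three intervals $[0,1]$, $[d_1,0]$ and $[d_2,d_1]$. The images of the second and third cover the first and second, respectively. Hence $e^{h_{\rm top}}$ is at least the real root $1.839\ldots$ of $s^3=s^2+s+1$.

**A parameter in $\mathcal M$.** We have $G^6(0)\simeq-0.319$ at $b=6$ and $G^6(0)\simeq-0.290$ at $b=6.02$. In both cases $z_*\in(0.299,0.3)$. Thus $G^6(0)=-z_*$ for some $\gamma_*\in(3,3.01)$.

For sufficiently weak coupling this gives the following picture.

| Parameters | Edge of chaos |
|---|---|
| $\gamma=3$, $a\ge3.04$ | a $C^1$ curve |
| $\gamma=3$, $1<a\le3.03$ | has a cusp |
| $\gamma=3$, $1<a\le1.83$ | box dimension larger than one |
| windows arbitrarily near $(a,\gamma_*)$, for any $1<a\le3.03$ | many attractors, or a basin boundary of dimension close to two |

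The cusp is consistent with the kinks reported beyond $a=1.6$. For $\gamma=6$ one finds $a_c\simeq4.14$, so the cusp outlasts the crisis of the turbulent attractor.

### 5.2. Typical exponents and edge tracking

If $G$ has an absolutely continuous ergodic measure with $h=\chi=\ln\Lambda>\ln a$, theorem 2 yields $2-\ln a/\ln\Lambda$. The formula of Bódai and Lucarini (2020) is thus a rigorous lower bound for the box dimension as $\epsilon\to0$.

It cannot be a locally uniform limit. For $b\in\overline{\mathcal M}$, theorems 1 and 3 give
$$\limsup_{(a',b',\epsilon)\to(a,b,0^+)}\dim_H(\partial\mathcal L\cup\partial\mathcal T)=\begin{cases}1,&a>a_c,\\ 2,&1<a<a_c.\end{cases}$$

Edge tracking by bisection presumes that nearly every initial condition becomes either laminar or turbulent. In the windows of theorem 3(i), an open set of initial conditions does neither. These orbits settle on attractors within a distance of order $\epsilon$ of $x=0$, although the uncoupled map repels at the uniform rate $a>1$ there.

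### 5.3. Outlook

The theorems concern sufficiently small $\epsilon$. We have not derived an explicit bound that would include the value $0.03$ used in the original simulations, and the borderline case $a=a_c$ is not treated. Theorem 3 produces open parameter windows, but gives no lower bound on their measure. It remains open whether the dimension can equal two, and whether the bound of theorem 2, optimised over measures, is the limiting dimension for most parameters.

### 5.4. Closing remarks

In this model a single fixed point decides whether the edge of chaos is a smooth curve. Once it is more unstable along the edge than across it, the edge loses smoothness and may acquire interior points. For flows, this suggests examining the Floquet multipliers of the most unstable periodic orbits in the edge, in addition to the Lyapunov exponents of a typical edge trajectory.
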